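\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cont}{\mathscr{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Determining sets of point electrodes]
{Determining sets of point electrodes and the Calder\'on problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35Q60, 30C62}
\keywords{Calder\'on problem, point measurements, bisweep data, partial data,
M\"untz condition, Moutard transformation}

\begin{abstract}
This work characterizes the subsets $E$ of the boundary of a smooth, simply
connected plane domain on which point electrode measurements determine the
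conductivity. The conductivity need not be constant or known near the boundary.
We prove that $E$ determines every H\"older continuous isotropic conductivity if
and only if
\[
\sum_{x\in E}|x-a|\,|x-b|=\infty\quad\text{for all boundary points } a,b.
\]
In particular, a sequence of electrodes $x_k\to z$ suffices precisely when
$\sum|x_k-z|^2=\infty$. If the condition fails, then no smooth conductivity is
determined: each one lies on a curve of smooth conductivities with identical
data. For measurable anisotropic conductivities with ellipticity constant $K$,
uniqueness up to a change of variables holds if the terms of the series are
raised to the power $K$, and this exponent cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction.}

In this work, we ask where point electrodes must be placed in order to determine
the coefficient of the conductivity equation
\begin{equation}\label{eq:cond}
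\nabla\cdot(\sigma\nabla u)=0\quad\text{in } D,
\end{equation}
where $D\subset\R^2$ is smooth, bounded and simply connected. Given a set
$E\subset\partial D$, one drives a unit current between two points of $E$ and
records the voltage between two others. Such data model measurements with small
electrodes \cite{HHH}. Finite sets $E$ are not enough (cf.~\cite{CHS}), whereas
the whole boundary is \cite{AP}. We locate the exact borderline.

Our starting point is the paper \cite{HPS} of Hyv\"onen, Piiroinen and Seiskari.
They assume that $\sigma=1$ near $\partial D$, which makes their two-electrode
\emph{bisweep data} real analytic in a conformal parameter. It follows that the
Taylor coefficients of these data at one point, or their values on any infinite
set of electrodes, determine $\sigma$. The result was extended to piecewise
smooth domains in \cite{Seiskari}, and the passage from electrode data to
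continuum data was quantified in \cite{GH}, again for known boundary layers. The
homogeneity assumption is singled out in \cite{HPS} as restrictive and as
apparently inherent in the method. Without it the data are not analytic, and it
is not clear whether electrodes accumulating at one point can suffice.

It turns out that the answer depends on how fast they accumulate. We show that
$E$ is determining if and only if
\[
\sum_{x\in E}|x-a|\,|x-b|=\infty\qquad\text{for all } a,b\in\partial D.
\]
For a set with a single accumulation point $z$ this reads
$\sum|x-z|^2=\infty$. For two accumulation points, the distances to one of them
must have a divergent sum, and with more accumulation points the condition is
automatic. The alternative is complete: a set either determines all smooth
conductivities or none of them. Thus the homogeneity assumption of \cite{HPS} can
be dropped for exactly these sets.

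The problem of recovering $\sigma$ from boundary data goes back to Calder\'on
\cite{Calderon}. In the plane, uniqueness from full data is due to Nachman
\cite{Nachman} for conductivities with two derivatives, to Astala and
P\"aiv\"arinta \cite{AP} for bounded measurable ones, and to Astala, Lassas and
P\"aiv\"arinta \cite{ALP} in the anisotropic case. The last paper also treats
data on an arc, provided that both the local Dirichlet-to-Neumann map and the
local Neumann-to-Dirichlet map are known. For smoother coefficients one of these
maps is enough \cite{GT,IUY,IUY2}. In higher dimensions, uniqueness for smooth
metrics from one boundary patch has recently been announced in \cite{OpenAI}. All
these results require measurements on an open subset of the boundary. For discrete
sets and an unknown boundary layer, we are not aware of an earlier necessary and
sufficient condition.

Our uniqueness proof replaces analytic continuation by the counting of zeros. We
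show that the measurements at a new point, lying between two electrodes, are
limits of quantities computed from the given data. This allows us to fill in the
whole boundary, after which we apply \cite{ALP}. The sign structure behind the
argument is that of Ingerman and Morrow \cite{IM}, and we access it through
quasiconformal factorization, as in \cite{AM}. The limiting process is modeled on
degree elevation for Bernstein bases, whose convergence in M\"untz spaces is also
governed by a series \cite{AH}. The counterexamples come from a double Moutard
transformation; see \cite{GN,TT} for this classical device and its use for
\eqref{eq:cond}. What is needed here is a transformation that is invisible at
infinitely many prescribed points, and we build it from canonical products.

Section~\ref{sec:main} describes the measurements and states the results. The
proofs occupy Section~\ref{sec:proof}: uniqueness is established in
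Sections~\ref{sec:factor}--\ref{sec:unique}, and nonuniqueness in
Sections~\ref{sec:moutard} and~\ref{sec:nonunique}.

\section{The setting and main results}\label{sec:main}

Let $D\subset\R^2\cong\C$ be a bounded, simply connected domain with a
$\cont^\infty$-boundary. A \emph{conductivity} is a measurable, real symmetric
matrix function $\sigma$ such that, for some $K\geq1$,
\begin{equation}\label{eq:K}
K^{-1}|\xi|^2\leq\sigma(x)\xi\cdot\xi\leq K|\xi|^2
\quad\text{for almost all } x\in D \text{ and all } \xi\in\R^2.
\end{equation}
It is \emph{isotropic} if it is scalar. The Neumann problem for \eqref{eq:cond}
has a symmetric Green function $N_\sigma$, which is continuous off the diagonal
of $\overline D\times\overline D$ and has at most a logarithmic singularity. Its
restriction to the boundary is the kernel of the Neumann-to-Dirichlet map
$\Lambda_\sigma$; see, e.g., \cite{TKB}.

A \emph{current on} $E\subset\partial D$ is a finite real combination
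$I=\sum_{x\in E}I_x\delta_x$ with $\sum I_x=0$. It generates the potential
$u^I_\sigma=\sum I_xN_\sigma(\cdot,x)$, which solves \eqref{eq:cond} with Neumann
data $I$. The \emph{data on} $E$ are the transfer resistances
\[
R_\sigma(x,y;z,w)=u_\sigma^{\delta_x-\delta_y}(z)-u_\sigma^{\delta_x-\delta_y}(w),
\qquad x,y,z,w\in E,\quad \{x,y\}\cap\{z,w\}=\emptyset.
\]
They obey the reciprocity law $R_\sigma(x,y;z,w)=R_\sigma(z,w;x,y)$. If
$\sigma=1$ near $\partial D$, the bisweep data
$\varsigma_\sigma(x,y)=\langle\delta_x-\delta_y,
(\Lambda_\sigma-\Lambda_1)(\delta_x-\delta_y)\rangle$ of \cite{HPS} are defined,
and
\[
2(R_\sigma-R_1)(x,y;z,w)=\varsigma_\sigma(x,w)+\varsigma_\sigma(y,z)
-\varsigma_\sigma(x,z)-\varsigma_\sigma(y,w).
\]
Hence the data on $E$ contain no more information than the bisweep data on
$E\times E$.

For $\kappa\geq1$, we say that $E$ satisfies condition $(\mathrm M_\kappa)$ if
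\[
\sum_{x\in E}\big(|x-a|\,|x-b|\big)^\kappa=\infty
\qquad\text{for all } a,b\in\partial D,
\]
where $a=b$ is allowed.

\begin{theorem}\label{thm:unique}
Suppose that $E$ satisfies $(\mathrm M_1)$. Let $\sigma_1$ and $\sigma_2$ be
isotropic conductivities that are H\"older continuous at each accumulation point
of $E$. If they have the same data on $E$, then $\sigma_1=\sigma_2$.
\end{theorem}

Away from the accumulation points the conductivities are merely measurable. The
H\"older condition is used only if $E$ has at most two accumulation points. The
converse holds at every smooth conductivity.

\begin{theorem}\label{thm:nonunique}
Suppose that $\sum_{x\in E}|x-a||x-b|<\infty$ for some $a,b\in\partial D$, and
let $\sigma\in\cont^\infty(\overline D)$ be an isotropic conductivity. Then there
is a smooth curve of distinct isotropic conductivities
$\sigma_\varepsilon\in\cont^\infty(\overline D)$, $|\varepsilon|<\varepsilon_0$,
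with $\sigma_0=\sigma$ and the following property. For every current $I$ on $E$,
the difference $u^I_{\sigma_\varepsilon}-u^I_\sigma$ extends continuously to
$\overline D$ and is constant on $E$. Moreover, $\sigma_\varepsilon-\sigma$
vanishes to infinite order at $a$ and $b$.
\end{theorem}

The conclusion includes the electrodes that carry current. Therefore the bisweep
data of $\sigma_\varepsilon$ relative to $\sigma$ vanish on $E\times E$, too.

\begin{corollary}\label{cor:main}
For $E\subset\partial D$ and isotropic conductivities, the following are
equivalent.
\begin{enumerate}
\item[(a)] The set $E$ satisfies $(\mathrm M_1)$.
\item[(b)] The data on $E$ determine every H\"older continuous conductivity
within that class.
\item[(c)] The data on $E$ distinguish at least one smooth conductivity from all
other smooth conductivities.
\end{enumerate}
\end{corollary}

For example, the points $\exp(\ii k^{-s})$, $k=1,2,\dots$, on the unit circle are
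determining if and only if $0<s\leq1/2$. On a half-plane, with regularity
understood after a conformal map to the disk, an array $x_k\in\R$ with
$|x_k|\to\infty$ is determining if and only if $\sum(1+x_k^2)^{-1}=\infty$. An
infinite equispaced array is not.

If no continuity is assumed, the ellipticity constant enters the criterion. We
write $\Psi_*\sigma=\big(D\Psi\,\sigma\,D\Psi^{\rm T}/\det D\Psi\big)\circ\Psi^{-1}$.

\begin{theorem}\label{thm:rough}
Consider the class of all conductivities satisfying \eqref{eq:K} for a given $K$.
\begin{enumerate}
\item[(i)] Suppose that $E$ satisfies $(\mathrm M_K)$. If $\sigma_1,\sigma_2$ in
this class have the same data on $E$, then $\sigma_2=\Psi_*\sigma_1$ for a
quasiconformal map $\Psi$ of $D$ onto itself that fixes every point of $E$.
\item[(ii)] The conclusion of {\rm(i)} is false for every set $E$ that violates
$(\mathrm M_\kappa)$ for some $1\leq\kappa<K$.
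\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:nonunique} has a counterpart for the single point measurements
of \cite[Theorem~2.2]{HPS}; see Remark~\ref{rem:jets}. Our arguments use that
$D$ is planar and simply connected, and they give no stability estimate.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

A conformal map of $D$ onto the unit disk is a diffeomorphism up to the boundary,
so it affects none of our hypotheses. We mostly work in the upper half-plane
$\Hp$, whose boundary is the circle $S=\R\cup\{\infty\}$.

\subsection{A factorization of the potentials}\label{sec:factor}

We call $(u,\tilde u)$ a \emph{conjugate pair} for $\sigma$ if both functions are
locally in $H^1$ and $\nabla\tilde u$ is the rotation of $\sigma\nabla u$ by
$\pi/2$. Then $u$ solves \eqref{eq:cond}. The conjugate $\tilde u^I$ of
$u^I=u^I_\sigma$ has locally constant boundary values off the support of $I$, and
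it jumps by $I_x$ at $x$.

\begin{lemma}\label{lem:factor}
Let $I\neq0$ be a current and $\lambda>0$. There is a quasiconformal map $\chi$
of $\Hp$ onto itself that fixes $0,1,\infty$, has dilatation
$K_\chi(z)\leq\max\{\|\sigma(z)/\lambda\|,\|\lambda\sigma(z)^{-1}\|\}$, and
satisfies
\begin{equation}\label{eq:factor}
u^I=c-\frac1{\pi\lambda}\sum_{x\neq\infty}I_x\log|\chi-\chi(x)|.
\end{equation}
The function $\tilde u^I$ is bounded. Conversely, let $(v,\tilde v)$ be a
conjugate pair such that $\tilde v$ is bounded and has the boundary values of
$\tilde u^I$ at all but finitely many points. Then $v-u^I$ is constant.
\end{lemma}

\begin{proof}
The map $\lambda u^I+\ii\tilde u^I$ is quasiregular with the stated dilatation.
By the Stoilow factorization \cite[Chapter~5]{AIM}, it equals $F\circ\chi$ with
$F$ holomorphic. By reflection, $\operatorname{Re}F$ extends harmonically to the
sphere minus the points $\chi(x)$. It grows at most logarithmically at these
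points because $\chi$ is H\"older continuous. Hence it is a combination of
logarithms, whose coefficients are given by the jumps of $\operatorname{Im}F$.
This proves \eqref{eq:factor} and the boundedness of $\tilde u^I$. For the
converse, factorize the difference of the two pairs. A bounded harmonic function
that vanishes on the boundary off a finite set is zero.
\end{proof}

By the converse statement, the potentials and the data are invariant under
quasiconformal changes of variables. By \eqref{eq:factor}, $u^I$ tends to
$\pm\infty$ at a point $x$ of the support, according to the sign of $I_x$.

In the setting of Theorem~\ref{thm:rough}, we take $\lambda=1$ and $\kappa=K$. In
that of Theorem~\ref{thm:unique}, the point $\infty$ will be an accumulation
point of $E$ whenever the next estimate is used, and we then take
$\lambda=\sigma(\infty)$ and $\kappa=1$. In both cases,
\begin{equation}\label{eq:growth}
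|\chi(x)|\leq C|x|^\kappa,\qquad |x|\geq1,
\end{equation}
with $C$ independent of $I$. Indeed, extend $\chi$ by reflection. The modulus of
the image of $\{1<|z|<|x|\}$ is at most
\[
\frac1{2\pi}\int_{1<|z|<|x|}\frac{K_\chi(z)}{|z|^2}\,dA\leq\kappa\log|x|+C,
\]
since either $K_\chi\leq K$, or $K_\chi(z)\leq1+C|z|^{-\beta}$ for some
$\beta>0$. By quasisymmetry the image contains $\{C<|w|<|\chi(x)|/C\}$, and
\eqref{eq:growth} follows.

Next we count zeros. Let $I\neq0$ be a current on a finite set $P$. Along $S$,
the differential $du^I$ is the pullback under $\chi$ of the real rational
differential
\[
\theta=-\frac1{\pi\lambda}\sum_{x\in P\setminus\{\infty\}}\frac{I_x\,dt}{t-\chi(t_x)},
\qquad t_x=x.
\]
We regard each point of $\chi(P)$ as a simple pole of $\theta$, cancelled by a
zero if $I_x=0$. Then $\theta$ has exactly $|P|-2$ zeros on the Riemann sphere.
Their preimages are called the \emph{zeros of} $I$. Along $S$, the sign of $du^I$
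changes precisely at the zeros and poles, counted with multiplicity.

A \emph{constraint} is a linear functional of one of two types:
\begin{itemize}
\item $I\mapsto I_x$ for some $x\in P$, with \emph{site} $\{x\}$;
\item $I\mapsto u^I(d)-u^I(c)$ for an arc $[c,d]$ disjoint from $P$, with
\emph{site} $(c,d)$.
\end{itemize}
If a constraint annihilates $I$, then $I$ has a zero in its site, by definition
or by Rolle's theorem. We call such a zero \emph{forced}. Consequently, $|P|-1$
constraints with disjoint sites annihilate only $I=0$, and any smaller such
family is linearly independent.

\subsection{Splitting of a dipole}\label{sec:split}

In Sections~\ref{sec:split}--\ref{sec:unique}, the conductivities
$\sigma_1,\sigma_2$ and the set $E$ satisfy the hypotheses of
Theorem~\ref{thm:unique} or of Theorem~\ref{thm:rough}(i). In particular, $E$ is
infinite. A \emph{matching} is an injection $\psi:E^*\to S$, defined on a set
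$E^*\supset E$, that preserves the cyclic order, is the identity on $E$, and
satisfies
\begin{equation}\label{eq:match}
R_{\sigma_1}(x,y;z,w)=R_{\sigma_2}(\psi x,\psi y;\psi z,\psi w)\quad\text{on } E^*.
\end{equation}
The identity of $E$ is a matching, so Zorn's lemma provides a maximal one. We fix
it, and aim to show that $E^*=S$.

\begin{lemma}\label{lem:closed}
The set $E^*$ is closed and $\psi$ is continuous.
\end{lemma}

\begin{proof}
Let $x_k\in E^*$ tend strictly monotonically to $x$. Then $\psi x_k$ has a limit
$x'$. For $y\in E^*$, take two further points $y',w\in E^*$ different from $x$.
The sequence $R_{\sigma_1}(y,y';x_k,w)$ tends to $+\infty$ if and only if $x=y$.
By \eqref{eq:match}, this happens if and only if $x'=\psi y$. Thus $x'=\psi x$
when $x\in E^*$, and $x'\notin\psi(E^*)$ otherwise. In the latter case,
continuity and reciprocity show that $\psi x:=x'$ extends the matching, which is
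impossible.
\end{proof}

Suppose that $E^*$ has a gap, i.e., that $S\setminus E^*$ has a component. Choose
half-plane coordinates for $\sigma_1$ and for $\sigma_2$ in which this gap and
the corresponding gap of $\psi(E^*)$ are both $(0,1)$, and in which $\infty$ is
an accumulation point of $E^*$ fixed by $\psi$. Extend $\psi$ to a homeomorphism
of $S$ and use it to pull back the boundary potentials of $\sigma_2$. Each
current $I$ on $E^*$ now has two potentials $u_1^I$ and $u_2^I$ on $S$, with the
following properties.
\begin{itemize}
\item Both have the form \eqref{eq:factor}, with $\chi$ in a fixed compact family
$\mathscr X$ of homeomorphisms of $S$ that fix $0,1,\infty$.
\item They have the same increment between any two points of $E^*$ outside the
support of $I$.
\end{itemize}
We omit the subscript in statements that hold for both, and write
$\Delta_Yu=u(d)-u(c)$ for $Y=[c,d]$.

Fix two points $e_0,e_1\in E^*\setminus[0,1]$. A \emph{configuration} consists of
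three monotonically enumerated subsets of $E^*$,
\[
\mathsf C=\{\gamma_0,\dots,\gamma_n\},\qquad
\mathsf A=\{\alpha_1,\dots,\alpha_{m_*+n+2}\},\qquad
\mathsf B=\{\beta_0,\dots,\beta_{m_*}\}.
\]
We require that they span disjoint compact intervals of $\R\setminus[0,1]$, that
these intervals omit $e_0$ and $e_1$, and that
$[0,1],\mathsf C,\mathsf A,\mathsf B$ occur in this cyclic order. The points of
$\mathsf A$ will carry currents, and the others define the constraints
\[
\ell_i(I)=u^I(\beta_i)-u^I(\beta_{i-1}),\qquad
r_j(I)=u^I(\gamma_j)-u^I(\gamma_{j-1}),\qquad i,j\geq1.
\]
These functionals are the same for both conductivities.

Let $e\in\{e_0,e_1\}$ and $0\leq m\leq m_*$. Up to a factor, there is a unique
current $W=W^e_m\neq0$ on $\{e,\alpha_1,\dots,\alpha_{m+n+1}\}$ that is
annihilated by $\ell_1,\dots,\ell_m,r_1,\dots,r_n$. All its zeros are forced, so
$W_e\neq0$ and $u^W$ is strictly monotone on $[0,1]$. The direction of
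monotonicity is determined by the sign of $W_e$ and the number of zeros and poles
between $e$ and the gap. It is therefore the same for both conductivities. We
normalize $W$ so that $|W_e|=1$ and $u^W$ increases. Let $\rho$ be the
probability measure on $[0,1]$ proportional to $du^W$; this measure does depend
on the conductivity.

\begin{lemma}\label{lem:split}
There is a number $\pi^e_m$, common to both conductivities, such that
$u=u^{\delta_e-\delta_0}$ satisfies, for every interval $Y=[c,d]\subset(0,1]$,
\[
\Delta_{[d,1]}u-\frac{1-\rho(Y)}{\rho(Y)}\,\Delta_Yu
\ \leq\ \pi^e_m\ \leq\
\Delta_{[c,1]}u+\frac{1-\rho(Y)}{\rho(Y)}\,\Delta_Yu.
\]
The mirror image of this statement, with the roles of $0$ and $1$ interchanged
and the same $\rho$, also holds.
\end{lemma}

\begin{proof}
Put $\ell_0(I)=I_0$ and $P_k=\{0,e,\alpha_1,\dots,\alpha_k\}$. For
$0\leq i\leq m+1$ and $0\leq j\leq n$, let $I^{i,j}$ be the current on $P_{i+j}$
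that is annihilated by $\ell_0,\dots,\ell_{i-1}$ and $r_1,\dots,r_j$. Again all
zeros are forced, and we normalize it like $W$, so that its potential increases
on $(0,1]$. These currents are the same for both conductivities. Moreover,
$I^{0,0}=\delta_e-\delta_0$ and $I^{m+1,n}=W$.

Fix $(i,j)\neq(m+1,n)$, and let $\mathcal W$ be the two-dimensional space of
currents on $P_{i+j+1}$ that satisfy the constraints of $I^{i,j}$. A nonzero
$I\in\mathcal W$ has exactly one zero besides the forced ones. It is necessarily
real, and we call it \emph{free}. The free zero of $I^{i,j}$ is $\alpha_{i+j+1}$.
Those of $I^{i+1,j}$ and $I^{i,j+1}$, when these are defined, lie in the sites of
$\ell_i$ and $r_{j+1}$, respectively.

Counting sign changes gives the following rule. Let $t\in(0,1)$, and suppose that
the free zero of $I$ is not on the arc that starts with the site of $\ell_i$ and
runs through $0$ to $t$. Then $\ell_i(I)\neq0$, and its sign is that of $du^I$ on
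$(0,t)$, up to a factor independent of $I$. The analogous rule holds for
$r_{j+1}$ and the arc from $t$ through $1$ to its site.

Let $i\leq m$ and $j<n$. By the rule, $\ell_i$ has the same strict sign at
$I^{i,j}$ and $I^{i,j+1}$, while it vanishes at $I^{i+1,j}$. Likewise, $r_{j+1}$
has the same strict sign at $I^{i,j}$ and $I^{i+1,j}$ and vanishes at
$I^{i,j+1}$. Hence
\begin{equation}\label{eq:rec}
I^{i,j}=p_{ij}I^{i+1,j}+q_{ij}I^{i,j+1},\qquad p_{ij},q_{ij}>0.
\end{equation}

For currents whose potentials increase on $(0,1]$, write $I\prec I'$ if
\[
\frac{\Delta_{Y'}u^I}{\Delta_Yu^I}\leq\frac{\Delta_{Y'}u^{I'}}{\Delta_Yu^{I'}}
\]
whenever $Y,Y'\subset(0,1]$ are compact intervals with $Y$ to the left of $Y'$.
This relation is transitive and is preserved by positive combinations on either
side. We claim that, whenever the terms are defined,
\begin{equation}\label{eq:order}
I^{i,j+1}\prec I^{i,j}\qquad\text{and}\qquad I^{i,j}\prec I^{i+1,j}.
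\end{equation}
To prove the second relation, choose $s>0$ so that $I=I^{i,j}-sI^{i+1,j}$ has
$\Delta_Yu^I=0$. The free zero of $I$ then lies inside $Y$. As
$\ell_i(I)=\ell_i(I^{i,j})$, the rule shows that $u^I$ increases to the left of
this zero. So it decreases to the right, and $\Delta_{Y'}u^I<0$, as required. The
first relation follows in the same way from the rule for $r_{j+1}$.

Now expand $I^{0,0}$ repeatedly by \eqref{eq:rec}, stopping when $j=n$ or
$i=m+1$. This gives
\[
\delta_e-\delta_0=G+G',
\]
where $G$ is a positive combination of the $I^{i,n}$ with $i\leq m$, and $G'$ is
one of the $I^{m+1,j}$ with $j<n$. By \eqref{eq:order}, $G\prec W\prec G'$. The
current $G'$ is common to both conductivities and vanishes at $0$ and $1$.
Therefore $\pi_m^e=\Delta_{[0,1]}u^{G'}$ is common to both. Finally,
\[
\Delta_{[d,1]}u^G\leq\frac{\rho([d,1])}{\rho(Y)}\,\Delta_Yu,\qquad
\Delta_{[0,c]}u^{G'}\leq\frac{\rho([0,c])}{\rho(Y)}\,\Delta_Yu.
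\]
Since $du=du^G+du^{G'}$ with both terms positive, these inequalities give the
lower and the upper bound. For the mirror statement, start from the dipole at $e$
and $1$, and replace $\ell_0$ by the constraint $r_0(I)=I_1$. The corner of the
resulting array is again $W$.
\end{proof}

\subsection{Concentration}\label{sec:conc}

Lemma~\ref{lem:split} is useful when $\rho$ is close to a point mass. This is
where the series enters. For $x\in\R$ put
\[
\tau(x)=\inf_{\chi\in\mathscr X}\,(1+|\chi(x)|)^{-1},
\]
which is locally bounded away from zero. We consider two hypotheses.
\begin{itemize}
\item[(H1)] The set $E^*$ has an accumulation point in $(1,\infty)$, and it
contains a strictly monotone sequence $x_k$ with limit in $[-\infty,0)$ and
$\sum\tau(x_k)=\infty$.
\item[(H2)] The set $E^*$ contains an increasing sequence $x_k\to+\infty$ with
$\sum\tau(x_k)^2=\infty$.
\end{itemize}

Let $\mathcal U_m$ be the space of currents on
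$\{e_0,e_1,\alpha_1,\dots,\alpha_{m+n+2}\}$ that are annihilated by
$\ell_1,\dots,\ell_m,r_1,\dots,r_n$. It contains $W_m^{e_0}$ and $W_m^{e_1}$, and
also $W_{m+1}^{e_0}$ if $m<m_*$. A nonzero $I\in\mathcal U_m$ has $m+n$ forced
zeros $\xi$ and two others. Thus, on $[0,1]$,
\begin{equation}\label{eq:density}
|\theta|=\frac{e^{\Phi(t)}|Q(t)|\,dt}{|t-\chi(e_0)|\,|t-\chi(e_1)|},\qquad
\Phi(t)=\sum_\xi\log|t-\chi(\xi)|-\sum_{k=1}^{m+n+2}\log|t-\chi(\alpha_k)|.
\end{equation}
Here $Q$ is a polynomial of degree at most two, and a factor with $e_j=\infty$ is
omitted.

\begin{lemma}\label{lem:config}
Assume {\rm(H1)} or {\rm(H2)}, and let $M>1$. There is a configuration such that,
for all $m$, all nonzero $I\in\mathcal U_m$ and all $t\in[0,1]$,
\begin{equation}\label{eq:dich}
\Phi''(t)\leq-M\quad\text{or}\quad\Phi'(t)\geq M.
\end{equation}
In addition, $\Phi'<0$ on $[0,1]$ if $m=0$, and $\Phi'>0$ on $[0,1]$ if $m=m_*$.
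\end{lemma}

\begin{proof}
Write $w(x)=|t-\chi(x)|^{-1}$. A zero $\xi$ contributes $-w(\xi)^2$ to $\Phi''$.
It contributes $w(\xi)$ to $\Phi'$ if $\xi<0$, and $-w(\xi)$ if $\xi>1$. Poles
contribute with the opposite signs. For a forced zero, $w(\xi)$ is at least the
value of $\tau$ at the endpoint of its site farther from the gap. Also,
$w(x)\to0$ as $|x|\to\infty$. All bounds below are uniform in $t$, $\chi$ and the
positions of the forced zeros in their sites. Each of the three sets is taken far
enough along a monotone sequence to avoid $e_0$ and $e_1$.

Under either hypothesis, we first choose $\mathsf C\subset(1,\infty)$ so that its
forced zeros satisfy $\sum w(\xi)^2\geq M+2$. Then $\sum w(\xi)>1$. Let $T$ be an
upper bound for this last sum.

Assume (H1). Choose $\mathsf B\subset(-\infty,0)$ so that its $m_*$ forced zeros
satisfy $\sum w(\xi)\geq T+2$. Then choose $\mathsf A$ so close to the
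accumulation point $\infty$ that $\sum_{\mathsf A}w\leq1$. We obtain
$\Phi''\leq-M$ for all $m$, and $\Phi'$ has the required signs for $m=0$ and
$m=m_*$.

Assume (H2), so that also $\sum\tau(x_k)=\infty$. Put $L=T+M+1$. Choose
$\mathsf A$ beyond $\mathsf C$, with more than $n+2$ points, such that
\[
w\leq\min\Big\{\frac1L,\frac1{n+2}\Big\}\ \text{ on }\mathsf A,\qquad
\sum_{\mathsf A}\tau>L.
\]
This fixes $m_*$. Then choose $\mathsf B$ so far beyond $\mathsf A$ that its
forced zeros satisfy $\sum w(\xi)\leq1$. With $s=\sum_{k\leq m+n+2}w(\alpha_k)$
we have
\[
\Phi'\geq s-T-1,\qquad \Phi''\leq-M-2+s/L.
\]
If $s\geq L$, the first inequality gives \eqref{eq:dich}, and otherwise the
second does. For $m=m_*$ we have $s>L$, so $\Phi'>0$. For $m=0$ we have $s\leq1$,
so $\Phi'<0$.
\end{proof}

\begin{lemma}\label{lem:extend}
If {\rm(H1)} or {\rm(H2)} holds, then $\psi$ extends to a matching on
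$E^*\cup\{1/2\}$.
\end{lemma}

\begin{proof}
Fix $0<\eta<1/4$. Call $x\in[0,1]$ a \emph{center} of $I$ if $[x-\eta,x+\eta]$
carries at least the fraction $1-\eta$ of the variation of $u^I$ over $[0,1]$. We
first show that, for $M$ large, every nonzero $I\in\mathcal U_m$ has a center.

By \eqref{eq:dich}, once $\Phi'$ is below $M$ it decreases at a rate of at least
$M$. Hence there is $t_0\in[0,1]$ with
\[
\operatorname{sign}(t_0-t)\,\Phi'(t)\geq M|t-t_0|,\qquad t\in[0,1].
\]
Let $\delta>0$. On either side of $t_0$, the values of $\Phi$ at distance more
than $\delta$ from $t_0$ are smaller, by at least $M\delta^2/4$, than those at
distance less than $\delta/2$. The denominator in \eqref{eq:density} varies by a
bounded factor, and $\int_0^1|Q|\leq C_\delta\int_Y|Q|$ for every subinterval $Y$
of length $\delta/2$. So all but a fraction $C_\delta e^{-M\delta^2/4}$ of the
mass of $|\theta|$ lies within $\delta$ of $t_0$. Since $\mathscr X$ is compact,
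$\chi^{-1}(t_0)$ is a center when $M$ is large. This center is $0$ if $m=0$, and
$1$ if $m=m_*$.

Suppose that two elements of $\mathcal U_m$ have increasing potentials on
$[0,1]$, and scale both to have variation one. Their sum also has a center, and
the interval around it must meet the intervals around the centers of both
summands. Thus the centers of the two elements differ by at most $4\eta$.

Apply this to $\sigma_1$. As $m$ runs from $0$ to $m_*$, the centers of
$W_m^{e_0}$ move from $0$ to $1$ in steps of at most $4\eta$. Choose $m$ for
which the center is within $4\eta$ of $1/2$. For each of the two conductivities,
the centers of $W_m^{e_0}$ and $W_m^{e_1}$ are within $4\eta$ of each other. Now
let $\eta\to0$ and pass to a subsequence. For both $e=e_0$ and $e=e_1$, the
measures $\rho$ converge weakly to $\delta_{1/2}$ for $\sigma_1$, and to one and
the same $\delta_{x'}$, $x'\in[0,1]$, for $\sigma_2$.

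Apply Lemma~\ref{lem:split} with short intervals $Y$ around $1/2$ and $x'$, and
compare the two limits of $\pi^e_m$. Together with the mirror statement, this
yields
\begin{align}
\Delta_{[1/2,1]}u_1^{\delta_e-\delta_0}&=\Delta_{[x',1]}u_2^{\delta_e-\delta_0}
&&\text{if } x'>0,\label{eq:right}\\
\Delta_{[0,1/2]}u_1^{\delta_e-\delta_1}&=\Delta_{[0,x']}u_2^{\delta_e-\delta_1}
&&\text{if } x'<1.\label{eq:left}
\end{align}
The left-hand sides are nonzero. So \eqref{eq:right} excludes $x'=1$, and
\eqref{eq:left} excludes $x'=0$. By strict monotonicity, \eqref{eq:right} with
$e=e_0$ determines $x'$, which is thus independent of $e_1$. Both identities
therefore hold for all $e\in E^*\setminus[0,1]$.

By reciprocity, it remains to check that
\[
u_1^I(1/2)-u_1^I(w)=u_2^I(x')-u_2^I(w)
\]
for every $w\in E^*$ and every current $I$ on $E^*\setminus\{w\}$. If $I_1=0$,
this follows from \eqref{eq:right} and the equality of the increments between $1$
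and $w$. If $I_0=0$, it follows likewise from \eqref{eq:left}. Every $I$ is a sum
of two such currents on $E^*\setminus\{w\}$.
\end{proof}

\subsection{Uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorems~\ref{thm:unique} and~\ref{thm:rough}{\rm(i)}]
Suppose that $E^*\neq S$. We find a gap and coordinates for which (H1) or (H2)
holds; reflecting both half-planes is permitted. Lemma~\ref{lem:extend} then
contradicts the maximality of $\psi$. Note that, if $E^*$ has only finitely many
accumulation points, every arc containing infinitely many points of $E^*$
contains a gap with isolated endpoints.

\emph{At least three accumulation points.} There is a gap whose closure omits
three of them. Any gap will do if there are at least five, and otherwise we take
one with isolated endpoints. Sending the middle one of the three to $\infty$
gives (H1).

\emph{Exactly two accumulation points $a$ and $b$.} By $(\mathrm M_\kappa)$,
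there is a monotone sequence $x_k$ in $E$ that tends to one of them, say $b$,
with $\sum|x_k-b|^\kappa=\infty$. Choose a gap with isolated endpoints on the arc
from $a$ to $b$ that contains the tail of this sequence. Choose the coordinates
so that $x_k\to-\infty$; then $a\in(1,\infty)$. Since $\psi$ is the identity on
$E$ in the original coordinates, \eqref{eq:growth} applies to both conductivities
and gives $\tau(x_k)\geq c|x_k|^{-\kappa}$. Hence (H1) holds.

\emph{Exactly one accumulation point $b$.} Condition $(\mathrm M_\kappa)$ with
$a=b$ provides a monotone sequence $x_k\to b$ in $E$ with
$\sum|x_k-b|^{2\kappa}=\infty$. Take any gap with isolated endpoints, and
coordinates in which $x_k\to+\infty$. Now \eqref{eq:growth} gives (H2).

We conclude that $\psi$ is a homeomorphism of $S$. Normalize it so that
$\psi(\infty)=\infty$. By \eqref{eq:factor}, each transfer resistance is a
multiple of the logarithm of a cross-ratio of four $\chi$-images. Hence
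$R_{\sigma_1}(x-h,x+h;x,\infty)$ is bounded uniformly in $x\in\R$ and $h>0$. By
\eqref{eq:match} and \eqref{eq:factor} for $\sigma_2$, the ratio
\[
\frac{\psi(x+h)-\psi(x)}{\psi(x)-\psi(x-h)}
\]
is bounded above and below. The Beurling--Ahlfors theorem \cite{BA} extends
$\psi$ to a quasiconformal map $\Psi_0$. Back in $D$, the conductivities
$\sigma_3=(\Psi_0)_*\sigma_1$ and $\sigma_2$ have the same data on all of
$\partial D$.

For bounded mean-free functions $J,J'$ on $\partial D$ and fixed $y\neq w$,
\[
\langle J,\Lambda_\sigma J'\rangle
=\int_{\partial D}\int_{\partial D}R_\sigma(x,y;z,w)J(x)J'(z)\,ds_x\,ds_z,
\]
because $R_\sigma(x,y;z,w)-N_\sigma(x,z)$ is a sum of terms that depend on at most
one of $x$ and $z$. Thus $\Lambda_{\sigma_3}=\Lambda_{\sigma_2}$. According to
\cite[Theorem~1]{ALP}, two conductivities on $D$ with the same
Dirichlet-to-Neumann map are pushforwards of each other by an
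$H^1$-diffeomorphism that fixes the boundary. By ellipticity, this map is
quasiconformal. Its composition with $\Psi_0$ is the map $\Psi$ of
Theorem~\ref{thm:rough}(i).

If $\sigma_1$ and $\sigma_2$ are isotropic, the identity
$\sigma_2=\Psi_*\sigma_1$ forces $\Psi$ to be conformal. As it fixes infinitely
many boundary points, it is the identity.
\end{proof}

\subsection{A Moutard transformation}\label{sec:moutard}

From now on $\sigma$ is smooth and isotropic. Let $(\phi_1,\tilde\phi_1)$,
$(\phi_2,\tilde\phi_2)$ and $(u,\tilde u)$ be conjugate pairs. For any two
conjugate pairs, $du\wedge d\tilde v=\sigma\nabla u\cdot\nabla v\,dA$ is
symmetric in $u$ and $v$. Hence there are functions $\omega,H_1,H_2$ with
\begin{equation}\label{eq:primitives}
d\omega=\phi_1\,d\tilde\phi_2-\phi_2\,d\tilde\phi_1,\qquad
dH_j=\phi_j\,d\tilde u+\tilde\phi_j\,du.
\end{equation}
Define
\[
h=\phi_2\tilde\phi_1-\phi_1\tilde\phi_2,\quad \omega^*=\omega+h,\quad
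U=\phi_2H_1-\phi_1H_2,\quad V=\tilde\phi_2H_1-\tilde\phi_1H_2.
\]

\begin{lemma}\label{lem:moutard}
If $\omega$ and $\omega^*$ do not vanish, then $v=u-U/\omega^*$ and
$\tilde v=\tilde u-V/\omega$ form a conjugate pair for the conductivity
$\sigma(\omega^*/\omega)^2$.
\end{lemma}

\begin{proof}
Put $\vartheta=H_1\,d\phi_2-H_2\,d\phi_1$ and
$\tilde\vartheta=H_1\,d\tilde\phi_2-H_2\,d\tilde\phi_1=\sigma{*}\vartheta$. Then
\[
dU=\vartheta+h\,du,\qquad dV=\tilde\vartheta-h\,d\tilde u,\qquad
d\omega^*=\tilde\phi_1\,d\phi_2-\tilde\phi_2\,d\phi_1.
\]
Consequently,
\[
(\omega^*)^2dv=\omega\omega^*du-\omega^*\vartheta+U\,d\omega^*,\qquad
\omega^2d\tilde v=\omega\omega^*d\tilde u-\omega\tilde\vartheta+V\,d\omega,
\]
and so
\[
\omega^2d\tilde v-(\omega^*)^2\sigma{*}dv
=h\tilde\vartheta+V\,d\omega
-U(\tilde\phi_1\,d\tilde\phi_2-\tilde\phi_2\,d\tilde\phi_1).
\]
On the right, the coefficient of $d\tilde\phi_2$ is
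$hH_1+V\phi_1-U\tilde\phi_1=0$, and that of $d\tilde\phi_1$ is
$-hH_2-V\phi_2+U\tilde\phi_2=0$.
\end{proof}

If $\tilde\phi_j=H_j=0$ on a boundary arc, then $V=0$ there, so the boundary
current is unchanged. If also $\phi_j=0$ at the electrodes on that arc, then
$U=0$ at the electrodes, so the voltages are unchanged. It remains to find such
pairs with small products.

\subsection{Nonuniqueness}\label{sec:nonunique}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
Send $b$ to $\infty$, and send $a$ to $0$ if $a\neq b$. Let $d(z)$ be the
spherical distance from $z$ to $\{a,b\}$. A function is called \emph{tempered} if
it and each of its derivatives are bounded by powers of $1/d$.

\emph{Step 1: holomorphic models.} Suppose first that $a=b$, and translate so
that $0\notin E$. Then $\sum_{x\in E\cap\R}x^{-2}<\infty$. Put $S_1=\R$,
$S_2=\emptyset$, and
\[
\Pi(z)=\prod_{x\in E\cap\R}\Big(1-\frac zx\Big)e^{z/x},\qquad
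\mu(z)=\Pi(z+\ii),\qquad g(z)=e^{-(1-\ii z)^{1/4}}.
\]
Set $f_1=\Pi$ and $f_2=g/\mu$. The modulus of each factor of $\Pi$ increases with
$\operatorname{Im}z\geq0$.

If $a\neq b$, then $\sum_{x\in E\cap\R}\min\{|x|,1/|x|\}<\infty$. Put
$S_1=(0,\infty)$, $S_2=(-\infty,0)$, and
\begin{align*}
\Pi_+(z)&=\prod_{x\in E\cap[1,\infty)}\Big(1-\frac zx\Big)
\prod_{x\in E\cap(0,1)}\Big(1-\frac xz\Big),\\
\Pi_+^\sharp(z)&=\prod_{x\in E\cap[1,\infty)}\Big(1-\frac{(z^{1/2}+\ii)^2}x\Big)
\prod_{x\in E\cap(0,1)}\big(1-x(z^{-1/2}-\ii)^2\big).
\end{align*}
The function $\Pi_+^\sharp$ is real on $S_2$ and has no zeros in
$\overline\Hp\setminus\{0,\infty\}$. Comparing factors gives
$|\Pi_+|\leq|\Pi_+^\sharp|$. Define $\Pi_-$ and $\Pi_-^\sharp$ from $E\cap S_2$
by reflection in the imaginary axis. Set
\[
f_1=\frac{\Pi_+}{\Pi_-^\sharp},\qquad f_2=\frac{g\,\Pi_-}{\Pi_+^\sharp},\qquad
\mu=\frac{\Pi_+^\sharp}{\Pi_-^\sharp},\qquad g(z)=e^{-(-z)^{1/4}-(-z)^{-1/4}}.
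\]
On each semicircle centered at $0$, the quotient $|\Pi_+/\Pi_-|$ increases with
$\arg z$.

In both cases, the following hold on $\overline\Hp\setminus\{a,b\}$.
\begin{itemize}
\item The function $f_j$ is real on $S_j$, and its zeros are the points of
$E\cap S_j$.
\item We have $|f_1|\leq|\mu|$ and $|f_2|\leq|g/\mu|$, and $g=O(d^k)$ for every
$k$.
\item The logarithmic derivatives of $\mu$ and $g$ are tempered. So is that of
$f_2$ when $a=b$. When $a\neq b$, that of $f_j$ is tempered in the quadrant
adjacent to the other half-line.
\end{itemize}
The last item follows by termwise differentiation, using
$|s-\zeta|\geq|s|/(1+|\zeta|)$ for real $s$ and $|\operatorname{Im}\zeta|\geq1$.
Adding a point to $E$ if necessary, we assume that $E\cap S_1\neq\emptyset$.

\emph{Step 2: solutions for $\sigma$.} A pair $(\phi,\tilde\phi)$ is conjugate if
and only if $F=\sigma^{1/2}\phi+\ii\sigma^{-1/2}\tilde\phi$ solves
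\begin{equation}\label{eq:vekua}
\bar\partial F=q\overline F,\qquad q=\tfrac12\bar\partial\log\sigma.
\end{equation}
We use Bers' similarity principle to find solutions $F_j=e^{s_j}f_j$, with $s_j$
bounded and real on the boundary. In the unit disk it suffices to solve
\begin{equation}\label{eq:s}
s_j=\mathcal T\big(q\,(\overline{f_j}/f_j)\,e^{\overline{s_j}-s_j}\big),\qquad
\mathcal T\varphi(z)=\frac1\pi\int_{|t|<1}
\Big(\frac{\varphi(t)}{z-t}+\frac{z\overline{\varphi(t)}}{1-z\bar t}\Big)dA(t).
\end{equation}
Here $\bar\partial\mathcal T\varphi=\varphi$, and $\mathcal T\varphi$ is real on
the circle. The argument of $\mathcal T$ in \eqref{eq:s} has modulus $|q|$, so
Schauder's fixed point theorem gives a H\"older continuous solution.

The functions $F_j$ are smooth up to $S\setminus\{a,b\}$, and for every $k$ there
is $N$ such that
\begin{equation}\label{eq:der}
|\nabla^kF_1|\leq Cd^{-N}|\mu|,\qquad |\nabla^kF_2|\leq Cd^{-N}|g/\mu|.
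\end{equation}
To see this, rescale a ball whose radius is a sufficiently high power of $d$. On
such a ball $|\mu|$ and $|g|$ vary by bounded factors. If the ball is interior or
meets $S_j$, apply Schauder estimates to \eqref{eq:vekua}, with the boundary
condition $\operatorname{Im}F_j=0$. If it meets the remaining part of the
boundary, then $\overline{f_j}/f_j$ is tempered there, and we bootstrap the
equation for $\bar\partial s_j$, with $\operatorname{Im}s_j=0$.

Let $(\phi_1,\tilde\phi_1)$ and $(\phi_2,\tilde\phi_2)$ correspond to $F_1$ and
$\varepsilon F_2$. By \eqref{eq:der}, the form $d\omega$ and the function $h$,
together with all their derivatives, are $O(d^k)$ for every $k$. Thus we may
write $\omega=1+\varepsilon\omega_0$ and $h=\varepsilon h_0$ with
$\omega_0,h_0\in\cont^\infty(\overline D)$, where
$h_0=\operatorname{Im}(F_1\overline{F_2})$ is flat at $a$ and $b$. For small
$\varepsilon$, define
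\begin{equation}\label{eq:sigmaeps}
\sigma_\varepsilon=\sigma\Big(1+\frac{\varepsilon h_0}{1+\varepsilon\omega_0}\Big)^2.
\end{equation}
These conductivities are distinct unless $h_0\equiv0$. In that case $F_1/F_2$
would be real, hence holomorphic by \eqref{eq:vekua}, and hence a nonzero
constant. This is impossible because it vanishes on $E\cap S_1$.

\emph{Step 3: invisibility.} Let $u=u^I_\sigma$ for a current $I$ on $E$. Near a
point $x\in S_j$ of the support of $I$, we have $|\nabla u|\leq C/|z-x|$ and
$|F_j|\leq C|z-x|$. So $dH_j$ is bounded there. Elsewhere on $S_j$, both
$\tilde\phi_j$ and the tangential derivative of $\tilde u$ vanish. By
\eqref{eq:primitives}, we may therefore normalize $H_j=0$ on $S_j$. The other
primitive grows at most logarithmically at $x$. It follows that $U$ and $V$ are
continuous on $\overline D\setminus\{a,b\}$, that $V=0$ on $S_1\cup S_2$, and
that $U=0$ on $E\setminus\{a,b\}$.

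We claim that $U,V\to0$ at $a$ and $b$. Suppose that $a\neq b$. For $|z|$ small or
large, $|\nabla u|\leq C/|z|$. Integrate $dH_j$ along the semicircle through $z$,
starting from $S_j$. Since $|f_1|\leq|\Pi_+/\Pi_-|$ and
$|f_2|\leq|g\,\Pi_-/\Pi_+|$, the monotonicity in $\arg z$ gives
\[
|H_1(z)|\leq C\Big|\frac{\Pi_+(z)}{\Pi_-(z)}\Big|,\qquad
|H_2(z)|\leq C\Big|\frac{\Pi_-(z)}{\Pi_+(z)}\Big|\max_{|z'|=|z|}|g(z')|.
\]
Hence $|U|+|V|\leq C\max_{|z'|=|z|}|g(z')|$, which tends to zero at both points.

If $a=b$, then $\nabla u$ is bounded for large $|z|$, and
$|F_1||\nabla u|\leq C|\mu|$ throughout $\Hp$. We normalize $H_2$ to vanish at
the upper ends of the vertical lines, which is consistent because $F_2$ decays
rapidly there. Integrate $dH_1$ upwards from $\R$, and $dH_2$ downwards from
infinity. As $|\mu|$ increases with the height, we obtain for large $z=x+\ii y$
\[
|H_1(z)|\leq Cy|\mu(z)|,\qquad
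|H_2(z)|\leq\frac C{|\mu(z)|}\int_y^\infty|g(x+\ii t)|\,dt.
\]
Again $U$ and $V$ tend to zero, and the claim is proved.

By Lemma~\ref{lem:moutard}, $(v,\tilde v)$ is a conjugate pair for
$\sigma_\varepsilon$. The function $\tilde v$ is bounded and has the same step
function as $\tilde u$ for its boundary values. By Lemma~\ref{lem:factor},
$v=u^I_{\sigma_\varepsilon}$ up to a constant. Finally, $v-u=-U/\omega^*$ is
continuous on $\overline D$ and vanishes on $E$.
\end{proof}

Corollary~\ref{cor:main} is immediate from Theorems~\ref{thm:unique}
and~\ref{thm:nonunique}.

\begin{proof}[Proof of Theorem~\ref{thm:rough}{\rm(ii)}]
Suppose that the series in $(\mathrm M_\kappa)$ converges for the pair $a,b$, and
choose coordinates as in the preceding proof. The map $\Psi(z)=z|z|^{\kappa-1}$
is $\kappa$-quasiconformal, and $\Psi(E)$ violates $(\mathrm M_1)$. Apply
Theorem~\ref{thm:nonunique} to $\Psi(E)$ and $\sigma=1$. The pullbacks of $1$ and
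$\sigma_\varepsilon$ under $\Psi$ have the same data on $E$, and they satisfy
\eqref{eq:K} for small $\varepsilon\neq0$ because $\kappa<K$. The first has
determinant one and the second does not. Hence no change of variables maps one to
the other.
\end{proof}

\begin{remark}\label{rem:jets}
For $\sigma=1$ we have $F_j=f_j$, so \eqref{eq:sigmaeps} is explicit. For
instance, $F_1=\sin\pi z$ and $F_2=g(z)/\sin\pi(z+\ii)$ produce conductivities
that are invisible to the array $E=\mathbb Z$. When $a=b$, Step 3 also applies to
the real parts of real polynomials, which are the potentials of current
distributions supported at $b$; the estimates only acquire polynomial factors.
The transformation changes these potentials by $O(d^k)$ for every $k$ and creates
no boundary current elsewhere. Thus $\sigma_\varepsilon$ is invisible to the
point measurements of \cite{HPS} at $b$, although it agrees with $1$ to infinite
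order at that point.
\end{remark}

\end{document}
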